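# Self-healing umbrella sampling and the Wang–Landau algorithm converge under a spectral gap alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fort, Jourdain, Lelièvre and Stoltz proved that self-healing umbrella sampling (SHUS) and the Wang–Landau algorithm converge when the target density is bounded, the proposal density is bounded below, and the step sizes are square summable. We prove convergence, without projection or truncation, assuming only that the *unbiased* Metropolis–Hastings kernel has a spectral gap. The step sizes may be random, and square summability is replaced by $\gamma_n\log n\to0$. We show that both conditions are sharp. We also show that SHUS can diverge for chains that are polynomially ergodic of any prescribed order.

## 1. Setting and previous results

Let $\pi$ be a probability measure on a standard Borel space $\mathsf X$, partitioned into strata $\mathsf X_1,\dots,\mathsf X_d$, with $d\ge2$ and $\theta_*(i):=\pi(\mathsf X_i)>0$. Let $I(x)$ be the index of the stratum containing $x$, and let $\Theta$ be the set of positive probability vectors in $\mathbb R^d$. We identify $w\in(0,\infty)^d$ with the function $x\mapsto w(I(x))$.

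Let $Q$ be any proposal kernel. Following [20], write $\pi(dx)Q(x,dy)=p(x,y)\,\mu(dx,dy)$ with $\mu$ symmetric. The Hastings ratio is $r(x,y)=p(y,x)/p(x,y)$, with $r=\infty$ where $p(x,y)=0$. Put
$$
\mathsf a_w(x,y)=1\wedge \frac{r(x,y)w(x)}{w(y)},\qquad
P_wf(x)=f(x)+\int Q(x,dy)\,\mathsf a_w(x,y)\,\big(f(y)-f(x)\big).
$$
Thus $P_w$ is the Metropolis–Hastings kernel for the finite measure $\nu_w=\pi/w$. It is self-adjoint on $L^2(\nu_w)$, with Dirichlet form
$$
\mathcal E_w(f)=\nu_w\big(f\,(f-P_wf)\big)=\frac12\int (f(x)-f(y))^2\min\Big\{\frac{p(x,y)}{w(x)},\frac{p(y,x)}{w(y)}\Big\}\,d\mu. \tag{1}
$$
For $w\equiv1$ we write $P$ and $\mathcal E$. The kernel of accepted moves of $P$ is $P^{\rm acc}(x,dy)=Q(x,dy)\mathsf a_1(x,y)$.

**The algorithm.** Fix a function $\rho:(0,1)\to(0,1]$. Let $X_n\in\mathsf X$, $\tilde\theta_n\in(0,\infty)^d$ and $\gamma_n>0$ be adapted to a filtration $(\mathcal F_n)$. Set
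$$
S_n=\sum_i\tilde\theta_n(i),\qquad \theta_n=\tilde\theta_n/S_n,\qquad w_n(i)=\rho(\theta_n(i)).
$$
Given $\mathcal F_n$, the point $X_{n+1}$ has law $P_{w_n}(X_n,\cdot)$, and
$$
\tilde\theta_{n+1}(i)=\tilde\theta_n(i)+\gamma_{n+1}S_n\,w_n(i)\,\mathbf 1_{\mathsf X_i}(X_{n+1}). \tag{2}
$$
This is the generalized Wang–Landau algorithm of [10]. It has the following special cases.

- With $\rho(t)=t$, it is the Wang–Landau algorithm [21] with general step sizes, as in [9, Algorithm 2].
- With $\rho(t)=t$ and $\gamma_{n+1}=\gamma/S_n$, it is SHUS [17, 9].
- With $\rho(t)=t^a$ and $\gamma_{n+1}=\gamma/S_n^{1-a}$, where $0<a<1$, it is discrete well-tempered metadynamics [3, 10].

**Previous results.** The best convergence theorems I know for (2) assume:

> **(D)** $\pi$ has a bounded density, and $Q$ has a symmetric density $q$ with $\inf_{\mathsf X^2}q>0$.

They also assume non-increasing steps with $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$.

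Fort, Jourdain, Kuhn, Lelièvre and Stoltz [8] treated a linearized update with deterministic steps. Fort, Jourdain, Lelièvre and Stoltz [9, Theorems 1 and 2] treated predictable steps dominated by a deterministic null sequence, and deduced the convergence of SHUS. Both papers also assume $\inf\pi>0$. The same four authors extended the theory to partial biasing in [10]. Dai and Liu [7] build on [8] to obtain rates.

Condition (D) is restrictive. It excludes random-walk proposals on $\mathbb R^D$, single-spin-flip dynamics, and the numerical example of [9] itself.

Other results secure stability in different ways:

- by projecting the weights onto compact sets [16, 1];
- by using a flat-histogram schedule, with ergodicity conditions on the family of biased kernels [2];
- for diffusions, by using a bias that is bounded by construction [5].

The general stability theory of [6], recently applied to a different history-dependent sampler in [11], requires drift conditions that are uniform in the parameter.

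With local proposals, the biased kernels do not mix uniformly in $\theta$. Already on a three-point path, the spectral gap of $P_\theta$ tends to $0$ along $\theta=(\varepsilon,1-2\varepsilon,\varepsilon)$.

## 2. Results

We use three assumptions.

> **(G)** There is $\lambda\in(0,1]$ such that $\mathcal E(f)\ge\lambda\operatorname{Var}_\pi(f)$ for all $f\in L^2(\pi)$.
>
> **(R)** There are $c_0,C_0>0$ such that $c_0t\le\rho(t)\le1$ and $|\log\rho(s)-\log\rho(t)|\le C_0|\log s-\log t|$.
>
> **(I)** For every $\pi$-null set $B$, $\ \mathbb P(X_n\in B\text{ for all }n)=0$.

Assumption (G) concerns only the unbiased kernel and does not involve the partition. It holds whenever $P$ is geometrically ergodic [18, 19], for instance for the random-walk Metropolis chains on $\mathbb R^D$ treated in [12]. It also holds for every irreducible finite chain. By (1), (D) implies (G) with $\lambda=1\wedge(\inf q/\sup\pi)$.

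Assumption (R) holds for $\rho(t)=t^a$, $0\le a\le1$.

Assumption (I) is necessary for an almost sure law of large numbers. It holds if the law of $X_0$ is absolutely continuous with respect to $\pi$. It also holds if $P^{\rm acc}(X_0,\cdot)$ is nonzero and absolutely continuous, which covers every starting point in [9]. Indeed, until the first accepted move we have $\mathsf a_{w_n}(X_0,\cdot)\ge c_0\theta_0(I(X_0))\,\mathsf a_1(X_0,\cdot)$. So some move is accepted, and it almost surely lands outside $B$.

Let $E$ be the event that

> **(S)** $(\gamma_n)$ is non-increasing, $\ \sum_n\gamma_n=\infty$, and $\gamma_n\log n\to0$.

Put $w_*(i)=\rho(\theta_*(i))$, $Z_*=\nu_{w_*}(\mathsf X)$, $\pi_*=\nu_{w_*}/Z_*$ and $P_*=P_{w_*}$. When $\rho(t)=t$, we have $Z_*=d$.

**Theorem 1.** *Assume (G), (R) and (I), and let $f$ be bounded and measurable.*

*(i) Almost surely on $E$, $\ \theta_n\to\theta_*$.*

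*(ii) Almost surely on $E$,*
$$
\frac1n\sum_{k=1}^nf(X_k)\to\pi_*(f),\qquad \frac{Z_*}n\sum_{k=1}^nw_{k-1}(X_k)f(X_k)\to\pi(f).
$$

*(iii) If $\mathbb P(E)=1$ and $-1$ is not an eigenvalue of $P_*$ on $L^2(\pi_*)$, then*
$$
\mathbb Ef(X_n)\to\pi_*(f),\qquad Z_*\,\mathbb E[w_{n-1}(X_n)f(X_n)]\to\pi(f).
$$

The aperiodicity condition in (iii) is automatic when $Q$ has a positive density. An eigenfunction would then satisfy $f(y)=-f(x)$ for $\pi\otimes\pi$-almost every pair, and so would vanish. Also, a non-increasing square-summable sequence is $o(n^{-1/2})$. Hence Theorem 1 contains Theorem 1 of [9], with all of its conclusions.

**Corollary 2.** *Assume (G), (R) and (I). Let $\gamma_{n+1}=1/\psi(S_n)$, where $\psi:(0,\infty)\to(0,\infty)$ is non-decreasing and $\psi(s)/\log\log s\to\infty$ as $s\to\infty$. Then $\mathbb P(E)=1$.*

*In particular, Theorem 1 applies to SHUS and to discrete well-tempered metadynamics. It also applies to the accelerated algorithms of [9, 10], for which $\psi(s)\propto(\log(1+s))^{\alpha/(1-\alpha)}$, for every $\alpha\in(0,1)$.*

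The earlier results required (D) and $\alpha>1/2$. The next theorem shows that (S) and (G) are sharp.

**Theorem 3.** *Let $\rho(t)=t$, and let the steps be deterministic and non-increasing.*

*(a) Suppose $\inf_xQ(x,\mathsf X_{I(x)})>0$, as is the case under (D). If $\gamma_n\log n\not\to0$, then almost surely $\theta_n\not\to\theta_*$. If $\sum\gamma_n<\infty$, the same holds for some $\theta_0$.*

*(b) Suppose (G) fails. Start from $X_0\sim\pi$ and $\tilde\theta_0=(\frac12,\frac12)$. There are a partition into two strata, a set $D$, and steps satisfying (S), such that almost surely*
$$
\theta_n\not\to\theta_*\qquad\text{or}\qquad \frac1n\sum_{k=1}^n\mathbf 1_D(X_k)\not\to\pi_*(D).
$$

Thus **$P$ has a spectral gap if and only if the Wang–Landau algorithm started from $\pi$ satisfies (i) and (ii) for every partition and every deterministic step sequence obeying (S).**

For the particular step sizes of SHUS, ergodicity is not enough either.

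**Theorem 4.** *For each $d\ge3$ there is an irreducible aperiodic Metropolis–Hastings chain on a countable space such that*
$$
\|P^n(x,\cdot)-\pi\|_{\rm TV}=o(n^{-\beta})\quad\text{for all $x$ and all }\beta<d-2,
$$
*with the following property. For some partition into $d$ strata and some initial condition, with probability at least $1/2$ the SHUS weights $\theta_n$ (with $\gamma=1$) accumulate at every vertex of the simplex.*

**Method.** The proof of Theorem 1 rests on two observations.

1. Although the gap of $P_w$ degenerates, *importance-weighted* observables satisfy an exponential bound that is uniform in $w$.
2. The coordinates of $\log\tilde\theta_n$ are monotone. There are therefore few slowly moving discretized trajectories, and we can sum over all of them. This removes the dependence of the kernel on the past.

Tilted operators are a standard tool for concentration of Markov chains [15]. The division into recurrence and local stability follows [1, 8, 9]. The condition $\gamma_n=o(1/\log n)$ is classical for stochastic approximation with sub-Gaussian martingale noise [4].

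## 3. An exponential estimate for the adaptive chain

In Sections 3 and 4 we assume (G) and (R).

**Lemma 5.** *Let $w\in(0,1]^d$, $|h|\le1$, $\pi(h)=0$ and $0\le t\le1$. Then the operator $T=e^{twh/2}P_we^{twh/2}$ has norm at most $1+3t^2/\lambda$ on $L^2(\nu_w)$.*

*Proof.* The operator $T$ is self-adjoint and preserves positivity. Its norm is therefore the supremum of $\nu_w(fTf)$ over $\nu_w(f^2)=1$.

For such an $f$, put $\phi=e^{twh/2}f$. Since $w\nu_w=\pi$,
$$
1=\nu_w(e^{-twh}\phi^2)\ge\nu_w(\phi^2)-t\pi(h\phi^2).
$$
Since $w\le1$, formula (1) gives $\mathcal E_w\ge\mathcal E$. Hence
$$
\nu_w(fTf)=\nu_w(\phi^2)-\mathcal E_w(\phi)\le1+t\pi(h\phi^2)-\lambda\operatorname{Var}_\pi\phi.
$$
By $\pi(h)=0$ and the Cauchy–Schwarz inequality,
$$
\pi(h\phi^2)=\pi\big(h(\phi-\pi\phi)(\phi+\pi\phi)\big)\le2\sqrt{\pi(\phi^2)\operatorname{Var}_\pi\phi}.
$$
It follows that $\nu_w(fTf)\le1+t^2\pi(\phi^2)/\lambda$. Finally, $\pi(\phi^2)\le\nu_w(\phi^2)\le e$. ∎

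We also need a pointwise comparison. Suppose $\max_i|\log w(i)-\log w'(i)|\le\kappa/2$. Then $e^{-\kappa}\mathsf a_{w'}\le\mathsf a_w\le e^\kappa\mathsf a_{w'}$, and so $1-\mathsf a_w\le1-\mathsf a_{w'}+\kappa$. Therefore
$$
P_wf\le e^\kappa(P_{w'}f+\kappa f)\qquad\text{for all }f\ge0. \tag{3}
$$

An *observable* is a bounded measurable function $h(\theta,x)$ on $\Theta\times\mathsf X$ that is Lipschitz in $\theta$ uniformly in $x$ and satisfies $\pi(h(\theta,\cdot))=0$ for every $\theta$. Given an observable, put
$$
\xi_k=w_k(X_{k+1})\,h(\theta_k,X_{k+1}).
$$
Let $u_k=\log\tilde\theta_k\in\mathbb R^d$, taken coordinatewise, and let $\Delta_k=|u_{k+1}-u_k|_1$. By (2), each coordinate of $u_k$ is non-decreasing in $k$.

**Proposition 6.** *For every observable $h$ and every $\varepsilon>0$ there are $t,L>0$ with the following property. For each compact $\mathcal K\subset\Theta$ there is a function $G:\mathsf X\to[1,\infty]$ in $L^2(\pi)$ such that, for every $n$, the variable*
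$$
Y_n=\sup_{m\ge n}\ \sum_{k=n}^{m-1}(\xi_k-\varepsilon-L\Delta_k)
$$
*satisfies*
$$
\mathbb E[e^{tY_n}\mid\mathcal F_n]\le G(X_n)\qquad\text{on }\{\theta_n\in\mathcal K\}.
$$

Only $\theta_n$ is required to lie in $\mathcal K$. The later weights are unrestricted.

*Proof.* By scaling, assume $|h|\le1$. For $u\in\mathbb R^d$ define
$$
\theta^u(i)=\frac{e^{u(i)}}{\sum_je^{u(j)}},\qquad w^u(i)=\rho(\theta^u(i)),\qquad g^u(x)=w^u(x)h(\theta^u,x).
$$
Each $\log\theta^u(i)$ is Lipschitz in $u$. By (R), the functions $\log w^u(x)$ and $g^u(x)$ are therefore Lipschitz on $\mathbb R^d$, uniformly in $x$.

These objects do not change when a constant is added to every coordinate of $u$. After shifting time by $n$ and subtracting $\log S_n$, we may thus assume $n=0$ and $u_0=\log\theta_0$. The function $G$ constructed below does not depend on this shift.

*Step 1: dominating kernels on a grid.* Let $t=\min(1,\lambda\varepsilon/12)$. For a small $\delta>0$, put $z_k=\lfloor u_k/\delta\rfloor\in\mathbb Z^d$. By (3) and the Lipschitz bounds, there is a constant $C$, independent of $\delta$, such that the positive kernels
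$$
T_zf=e^{C\delta}\big(P_{w^{\delta z}}+C\delta\,\mathrm{Id}\big)\big(e^{tg^{\delta z}}f\big),\qquad z\in\mathbb Z^d,
$$
satisfy
$$
\mathbb E[e^{t\xi_k}f(X_{k+1})\mid\mathcal F_k]\le T_{z_k}f(X_k)\qquad\text{for all }f\ge0. \tag{4}
$$

Define norms by
$$
\|f\|_z^2=\int f^2\,\frac{e^{tg^{\delta z}}}{w^{\delta z}}\,d\pi .
$$
Multiplication by $e^{tg^{\delta z}/2}$ is an isometry from this norm to that of $L^2(\nu_{w^{\delta z}})$. Lemma 5 therefore gives
$$
\|T_zf\|_z\le e^{C\delta}\big(1+3t^2/\lambda+eC\delta\big)\|f\|_z.
$$
Note that $3t^2/\lambda\le t\varepsilon/4$. Moreover, the logarithm of the density defining $\|\cdot\|_z$ is $O(\delta)$-Lipschitz in $z$. We can thus fix $\delta$ so small that, for all $z,z'$ and $f$,
$$
\|T_zf\|_z\le e^{t\varepsilon/2}\|f\|_z,\qquad \|f\|_z\le e^{|z-z'|_1}\|f\|_{z'}. \tag{5}
$$

*Step 2: summing over grid paths.* Choose $\ell>2$ so large that
$$
\sum_{v\in\mathbb Z_{\ge0}^d}e^{-(\ell-2)|v|_1}=(1-e^{2-\ell})^{-d}\le e^{t\varepsilon/4}, \tag{6}
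$$
and put $L=\ell/(t\delta)$. Then
$$
tL\sum_{k<m}\Delta_k\ge\ell\,\big(|z_m-z_0|_1-d\big).
$$

On $\{\theta_0\in\mathcal K\}$, the point $z_0$ lies in a fixed finite set $\mathcal Z$, and $z_0\le z_1\le\cdots$ coordinatewise. For a deterministic path $y_0\le\dots\le y_m$, repeated use of (4) gives
$$
\mathbb E\Big[\prod_{k<m}\mathbf 1_{\{z_k=y_k\}}e^{t\xi_k}\,\Big|\,\mathcal F_0\Big]\le T_{y_0}\cdots T_{y_{m-1}}1(X_0).
$$
Summing over the possible values of $(z_0,\dots,z_m)$, we obtain on $\{\theta_0\in\mathcal K\}$
$$
\mathbb E\Big[e^{t\sum_{k<m}(\xi_k-\varepsilon-L\Delta_k)}\,\Big|\,\mathcal F_0\Big]\le G_m(X_0),
$$
where
$$
G_m=e^{\ell d-t\varepsilon m}\sum_{\substack{y_0\le\dots\le y_m\\ y_0\in\mathcal Z}}e^{-\ell|y_m-y_0|_1}\,T_{y_0}\cdots T_{y_{m-1}}1 .
$$

Along a monotone path, $\sum_k|y_{k+1}-y_k|_1=|y_m-y_0|_1$. So (5) gives
$$
\|T_{y_0}\cdots T_{y_{m-1}}1\|_{y_0}\le e^{t\varepsilon m/2+|y_m-y_0|_1}\|1\|_{y_m}\le e^{t\varepsilon m/2+2|y_m-y_0|_1}\|1\|_{y_0}.
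$$
Also $\|f\|_{L^2(\pi)}\le\sqrt e\,\|f\|_z$ for every $z$. Summing over the $m$ increments with (6), we find
$$
\|G_m\|_{L^2(\pi)}\le C'e^{-t\varepsilon m/4},
$$
with $C'$ independent of $m$. The function $G=1+\sum_{m\ge1}G_m$ has the required properties. ∎

## 4. Proof of Theorem 1 and Corollary 2

From now on we also assume (I). Put
$$
s_k=\gamma_{k+1}w_k(X_{k+1}),\qquad \Sigma_n=\sum_{k<n}s_k,\qquad\Gamma_n=\sum_{k<n}\gamma_{k+1}.
$$
Then $s_k\le\gamma_{k+1}$ and $S_{k+1}=S_k(1+s_k)$. By monotonicity, $\sum_{k<n}\Delta_k=\sum_i(u_n(i)-u_0(i))$. Using $\rho(t)\ge c_0t$ for the first inequality below, we get
$$
\sum_{k<n}\log(1+c_0\gamma_{k+1})\le\sum_{k<n}\Delta_k\le d\log\frac{S_n}{S_0}+V_0\le d\,\Sigma_n+V_0, \tag{7}
$$
where $V_0=-\sum_i\log\theta_0(i)$. Consequently, on $E$,
$$
\sum_{k<n}\Delta_k=o(n),\qquad \Gamma_n=O(\Sigma_n). \tag{8}
$$

On $E$ the steps are non-increasing, so summation by parts gives, for any real numbers $x_k$,
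$$
\sum_{k=n}^{m-1}\gamma_{k+1}x_k\le\gamma_{n+1}\sup_{j\ge n}\sum_{k=n}^{j-1}x_k. \tag{9}
$$

### 4.1 Averaging without stability

**Lemma 7.** *For every observable, almost surely on $E$,*
$$
\sum_{k<n}\xi_k=o(n)\qquad\text{and}\qquad\sum_{k<n}\gamma_{k+1}\xi_k=o(\Sigma_n).
$$

*Proof.* Fix $\varepsilon>0$. Apply Proposition 6 to a sequence of compact sets exhausting $\Theta$, and let $B$ be the null set on which one of the resulting functions $G$ is infinite. Then $Y_n<\infty$ almost surely on $\{X_n\notin B\}$.

By (I), almost surely some $Y_n$ is finite. By (8), it follows that $\limsup n^{-1}\sum_{k<n}\xi_k\le\varepsilon$ almost surely on $E$. Applying this to $\pm h$ and letting $\varepsilon\to0$ along a sequence proves the first claim.

Now apply (9) from time $0$ with $x_k=\pm\xi_k-\varepsilon$. This gives $|\sum_{k<n}\gamma_{k+1}\xi_k|\le\varepsilon\Gamma_n+O(1)$. The second claim follows from (8). ∎

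### 4.2 Recurrence

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$, and let $U_k=|\theta_k-\theta_*|^2$ in the Euclidean norm. In Sections 4.2–4.4, $\xi_k$ refers to the observable
$$
h(\theta,x)=\langle\theta-\theta_*,\,e_{I(x)}-\theta_*\rangle.
$$
The update (2) reads
$$
\theta_{k+1}=\theta_k+\frac{s_k}{1+s_k}\big(e_{I(X_{k+1})}-\theta_k\big).
$$
The simplex has squared diameter $2$. Expanding the square therefore gives
$$
U_{k+1}-U_k\le2\gamma_{k+1}\big(\xi_k-w_k(X_{k+1})U_k+3\gamma_{k+1}\big). \tag{10}
$$

**Lemma 8.** *Let $\eta>0$ and $\pi(B)>0$. Almost surely on $E$, there are infinitely many $n$ with $U_n\le\eta$ and $X_n\in B$.*

*Proof.* Sum (10) and use Lemma 7, (8) and $\gamma_k\to0$. This gives
$$
\sum_{k<n}s_kU_k=o(\Sigma_n).
$$
Lemma 7 applied to the observable $\mathbf 1_B-\pi(B)$ gives
$$
\sum_{k<n}s_k\mathbf 1_B(X_{k+1})=(\pi(B)+o(1))\,\Sigma_n.
$$
Since $\Sigma_n\to\infty$, infinitely many $k$ satisfy both $U_k\le\eta/2$ and $X_{k+1}\in B$. For all large such $k$, (10) gives $U_{k+1}\le\eta$. ∎

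### 4.3 A drift function near $\theta_*$

**Lemma 9.** *There are $c\in(0,1)$ and $\eta_0>0$ such that $\mathcal K=\{\theta\in\Theta:|\theta-\theta_*|^2\le2\eta_0\}$ is compact and the following holds. For every $G:\mathsf X\to[1,\infty]$ in $L^2(\pi)$ there are $W\ge G$ in $L^2(\pi)$ and $b<\infty$ such that*
$$
P_{\rho(\theta)}W\le(1-c)W+b\qquad\text{on }\mathsf X,\text{ for all }\theta\in\mathcal K.
$$

*Proof.* We have $\mathcal E_{w_*}\ge\mathcal E$ and $\pi\ge(\min w_*)\nu_{w_*}$. Hence $P_*$ has spectral gap at least $\lambda_*=\lambda\min w_*$.

Let $H=(\mathrm{Id}+P_*)/2$, and let $\|\cdot\|$ be the norm of $L^2(\pi_*)$, which is equivalent to that of $L^2(\pi)$. Then
$$
\|Hf-\pi_*f\|\le(1-\lambda_*/2)\|f\|.
$$
Put $\beta=1-\lambda_*/4$, and let $R>0$ solve $R=\|G\|+\beta^{-1}(1-\lambda_*/2)R$. Define pointwise
$$
W_0=G,\qquad W_{j+1}=G+\beta^{-1}(HW_j-R)^+ .
$$
This sequence is non-decreasing. If $\|W_j\|\le R$, then $\pi_*W_j\le R$, so $(HW_j-R)^+\le|HW_j-\pi_*W_j|$, and hence $\|W_{j+1}\|\le R$.

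By monotone convergence, $W=\lim W_j$ is square integrable and satisfies $HW\le\beta W+R$ everywhere. Thus
$$
P_*W\le(1-\lambda_*/2)W+2R.
$$
Finally, choose $\kappa>0$ with $e^\kappa(1-\lambda_*/2+\kappa)\le1-\lambda_*/4$. By (3) and the continuity of $\rho$, the lemma holds with $c=\lambda_*/4$, $b=2e^\kappa R$, and a small $\eta_0$ that does not depend on $G$. ∎

Let $W$ be any function given by Lemma 9. Fix $\eta\in(0,\eta_0]$, and fix $M$ with $\pi(W\le M)>0$. For $N\ge2$ define the stopping times
$$
\sigma=\inf\{n\ge N:U_n\le\eta,\ W(X_n)\le M\},\qquad \tau=\inf\{n\ge\sigma:U_n>2\eta\}.
$$
By Lemma 8, $\sigma<\infty$ almost surely on $E$.

The numbers $v_n=\mathbb E[W(X_n);\,\sigma\le n<\tau]$ vanish for $n<N$ and satisfy $v_{n+1}\le(1-c)v_n+b+M$. Hence, for all $n$ and $N$,
$$
\mathbb E[W(X_n);\,\sigma\le n<\tau]\le M':=(b+M)/c. \tag{11}
$$

### 4.4 Proof of (i)

Fix $\eta\in(0,\eta_0]$. Choose $\varepsilon>0$ such that $\eta\,\rho(\theta(i))\ge2\varepsilon$ for all $\theta\in\mathcal K$ and all $i$. Take $t,L,G$ from Proposition 6, then $W\ge G$ from Lemma 9, and define $\sigma,\tau$ as above.

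Let $F_N$ be the event that $Y_n>(2/t)\log n$ for some $n\in[\sigma,\tau)$. By Proposition 6, (11) and Markov's inequality,
$$
\mathbb P(F_N)\le M'\sum_{n\ge N}n^{-2}\xrightarrow[N\to\infty]{}0.
$$

There is a constant $C_1$ such that $\Delta_k\le C_1\gamma_{k+1}$ whenever $\theta_k\in\mathcal K$. Let $E_N$ be the part of $E$ on which, for all $n\ge N$,
$$
(3+LC_1)\gamma_{n+1}\le\varepsilon\qquad\text{and}\qquad2\gamma_{n+1}\big((2/t)\log n+2\varepsilon\big)\le\eta.
$$
Since $\gamma_n\log n\to0$ on $E$, the events $E_N$ increase to $E$.

Work on $E_N\setminus F_N$, and suppose that $\tau<\infty$. Let $n$ be the last index in $[\sigma,\tau)$ with $U_n\le\eta$. For $n<k<\tau$ we have $w_k(X_{k+1})U_k\ge2\varepsilon$. So (10) gives, for $n\le k<\tau$,
$$
U_{k+1}-U_k\le2\gamma_{k+1}\big(\xi_k-\varepsilon-L\Delta_k+2\varepsilon\mathbf 1_{\{k=n\}}\big).
$$
Summing and using (9), we obtain
$$
\eta<U_\tau-U_n\le2\gamma_{n+1}(Y_n+2\varepsilon)\le\eta,
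$$
a contradiction. So almost surely on $E_N\setminus F_N$ we have $\sigma<\infty$ and $\tau=\infty$. Therefore
$$
\mathbb P\big(E\cap\{\limsup_nU_n>2\eta\}\big)\le\mathbb P(E\setminus E_N)+\mathbb P(F_N)\xrightarrow[N\to\infty]{}0.
$$
Since $\eta$ can be arbitrarily small, (i) follows. ∎

### 4.5 Proof of (ii) and (iii)

The function $h=(f-\pi_*f)/w_*$ is an observable. By (i), $w_k/w_*\to1$ uniformly on $\mathsf X$, almost surely on $E$. Lemma 7 then gives the first limit in (ii). Applying that limit to $w_*f$, and using $Z_*\pi_*(w_*f)=\pi(f)$, gives the second.

In (iii), the second limit follows from the first in the same way, by bounded convergence. To prove the first, assume $|f|\le1$ and $\pi_*f=0$.

The kernel $P_*$ has a spectral gap and does not have the eigenvalue $-1$. By the spectral theorem, $P_*^mf\to0$ in $L^2(\pi_*)$. Choose $m_j$ with $\|P_*^{m_j}f\|_{L^2(\pi)}\le4^{-j}$, and apply Lemma 9 to
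$$
G=1+\sum_{j\ge1}2^j|P_*^{m_j}f|.
$$
For the resulting $W$ and any $A>0$, (11) with $\eta=\eta_0$ gives
$$
\mathbb P(W(X_n)>A)\le M'/A+\mathbb P(\sigma>n)+\mathbb P(\tau<\infty).
$$
Let $n\to\infty$ and then $N\to\infty$. By (i), $\limsup_n\mathbb P(W(X_n)>A)\le M'/A$. Since $|P_*^{m_j}f|\le1\wedge2^{-j}W$, the choice $A=2^{j/2}$ yields
$$
\limsup_n\mathbb E|P_*^{m_j}f(X_n)|\le(1+M')2^{-j/2}.
$$

On the other hand, for fixed $m$, a telescoping sum gives
$$
|\mathbb Ef(X_{n+m})-\mathbb EP_*^mf(X_n)|\le2\sum_{k=n}^{n+m-1}\mathbb E\sup_{x,y}|\mathsf a_{w_k}(x,y)-\mathsf a_{w_*}(x,y)|.
$$
The right side tends to $0$ as $n\to\infty$, by (i) and bounded convergence. Taking $m=m_j$ and letting $j\to\infty$ proves $\mathbb Ef(X_n)\to0$. ∎

### 4.6 Proof of Corollary 2

The sequence $S_n$ increases, so $\gamma_n$ is non-increasing.

Suppose $\sum\gamma_n<\infty$. Then $S_n\le S_0e^{\Gamma_n}$ is bounded, so $\gamma_n$ is bounded away from zero, a contradiction. Hence $\sum\gamma_n=\infty$.

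By (7),
$$
n\log(1+c_0\gamma_{n+1})\le d\log(S_n/S_0)+V_0.
$$
So for each large $n$, either $\gamma_{n+1}\le n^{-1/2}$ or $\log S_n\ge n^{1/3}$. In the second case $\gamma_{n+1}\le1/\psi(e^{n^{1/3}})$. Both bounds are $o(1/\log n)$. ∎

## 5. Proof of Theorem 3

Here $\rho(t)=t$. A visit to stratum $i$ at time $k$ increases $\log(\theta(i)/\theta(j))$ by $\log(1+\gamma_k)$ for every $j\ne i$.

### Part (a)

If $\sum\gamma_n<\infty$, these log-ratios move by at most $\sum\gamma_n$ in total. Convergence then fails when $\theta_0$ is close enough to the boundary of $\Theta$.

Now suppose that $\gamma_N\ge c/\log N$ for some $c>0$ and infinitely many $N$. Choose $q_0\in(0,1)$ with $Q(x,\mathsf X_{I(x)})\ge q_0$ for all $x$. Put $\kappa=1/(2\log(1/q_0))$ and $\ell=\lfloor\kappa\log N\rfloor$.

Given the past, the next $\ell$ steps all stay in the current stratum with probability at least $q_0^\ell\ge N^{-1/2}$. For large $N$, the interval $[N/2,N]$ contains at least $N/(3\ell)$ disjoint blocks of length $\ell$. So, with probability tending to $1$, one of these blocks is spent in a single stratum.

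For the values of $N$ above, such a block changes a log-ratio by at least $\ell\log(1+c/\log N)$, which tends to $\kappa c$. Almost surely, therefore, fluctuations of size at least $\kappa c/2$ occur at arbitrarily late times. ∎

### Part (b)

Put $\Phi(A)=\mathcal E(\mathbf 1_A)=\int_AP(x,A^c)\,\pi(dx)$.

Suppose first that $\Phi(A)=0$ for some $A$ with $0<\pi(A)<1$. Use the partition $(A,A^c)$. Since $P_w(x,\cdot)\ll P(x,\cdot)+\delta_x$, the law of each $X_n$ is absolutely continuous with respect to $\pi$. The process then almost surely never changes stratum, and we can take $D=A$.

We may thus assume that there is no such set. Then every $f\in L^2(\pi)$ with $\mathcal E(f)=0$ is constant.

*Step 1: for every $\varepsilon>0$ there is a set $A$ with $0<\pi(A)\le\varepsilon$ and $\Phi(A)\le\varepsilon\pi(A)$.*

Cheeger's inequality [14] says that (G) holds if $\inf\{\Phi(B)/\pi(B):0<\pi(B)\le\frac12\}>0$. So there are sets $B_k$ with $0<\pi(B_k)\le\frac12$ and $\Phi(B_k)/\pi(B_k)\to0$. If $\liminf\pi(B_k)=0$, we are done.

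Otherwise, pass to a subsequence along which $\mathbf 1_{B_k}$ converges weakly in $L^2(\pi)$. By weak lower semicontinuity of $\mathcal E$, the limit is a constant $s\in(0,\frac12]$. For every set $C$ we then have
$$
\pi(C\cap B_k)\to s\,\pi(C),\qquad \Phi(C\cap B_k)\le\Phi(C)+\Phi(B_k).
$$
Intersecting $j$ successively chosen sets $B_k$ gives a set with measure arbitrarily close to $s^j$ and with $\Phi$ arbitrarily small. This proves Step 1.

For $j\ge1$, choose such a set $A_j$ for $\varepsilon_j=2^{-j-2}$. Let $\mathsf X_1=\bigcup_jA_j$ and $\mathsf X_2=\mathsf X_1^c$, so that $0<\theta_*(1)\le\frac14$. Put
$$
K_j=\mathbf 1_{A_j}P\,\mathbf 1_{A_j},\qquad J_n=\log\frac{\theta_n(1)}{\theta_n(2)}-\log\frac{\theta_*(1)}{\theta_*(2)}.
$$
If $|J_n|\le1$, then $\theta_n(1)<\theta_n(2)$. Moves within $\mathsf X_1$ are then accepted as under $P$, and moves out of $\mathsf X_1$ are accepted no more often. Thus, for a constant $c_*\in(0,1)$,
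$$
|J_n|\le1\quad\Longrightarrow\quad P_{\theta_n}\ge K_j\ \text{ for all }j,\quad\text{and}\quad P_{\theta_n}\ge c_*P^{\rm acc}. \tag{12}
$$

*Step 2: there are $c_j>0$ and sets $C_j$ of positive measure such that $K_j^\ell1\ge c_je^{-2\varepsilon_j\ell}$ on $C_j$ for all $\ell$.*

Let $\chi=K_j1$. By reversibility, the probability $\hat\pi\propto\chi\pi$ is invariant for the kernel $\hat K(x,\cdot)=K_j(x,\cdot)/\chi(x)$. Since $\chi\log\chi\ge\chi-1$,
$$
\hat\pi(\log\chi)\ge-\frac{\Phi(A_j)}{\pi(A_j)-\Phi(A_j)}>-2\varepsilon_j.
$$
The quantity $K_j^\ell1$ is the expected product of $\chi$ over the first $\ell$ states of the $\hat K$-chain. Jensen's inequality therefore gives, $\hat\pi$-almost everywhere,
$$
\log K_j^\ell1\ge\sum_{i<\ell}\hat K^i\log\chi>-\infty.
$$
By the pointwise ergodic theorem for Markov operators, the sum divided by $\ell$ converges almost everywhere to a function with mean $\hat\pi(\log\chi)$. This limit exceeds $-2\varepsilon_j$ on a set of positive measure, which proves Step 2.

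*Step 3: the set $D$.*

Consider the set of $x$ with $(P^{\rm acc})^m(x,C_j)=0$ for all $m\ge0$. It is absorbing for $P$ and disjoint from $C_j$, so it is null. Hence we can choose $m_j$ such that
$$
D_j=\Big\{x:\max_{m\le m_j}(P^{\rm acc})^m(x,C_j)\ge1/m_j\Big\}
$$
has measure at least $1-\varepsilon_j$. Let $D=\bigcap_jD_j$, so that $\pi(D)\ge\frac34$.

Call a time $n$ *bad* if $|J_n|>1$ or $n^{-1}\sum_{k=1}^n\mathbf 1_D(X_k)<\pi_*(D)/2$.

*Step 4: fix $j$. If $\gamma_n=12\varepsilon_j/\log(n+1)$ for all large $n$, then almost surely there are infinitely many bad times.*

Let $\ell(n)=\lfloor(\log n)/(4\varepsilon_j)\rfloor$. At a large time $n$ with $X_n\in D$, start a *trial* occupying the interval $[n,n+m_j+\ell(n)]$. The trial *succeeds* if $|J_k|>1$ at some time $k$ in this interval.

A stay of $\ell(n)$ consecutive steps in $A_j$ during the trial increases $J$ by $3+o(1)>2$, and so forces success. Until success, the bounds (12) apply. Use the second bound to reach $C_j$ in at most $m_j$ steps, and then the first to remain in $A_j$. The conditional probability of success is thus at least
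$$
c_*^{m_j}\,m_j^{-1}\,c_je^{-2\varepsilon_j\ell(n)}\ge c_j'\,n^{-1/2}
$$
for some $c_j'>0$.

Start each new trial at the first visit to $D$ after the previous trial ends. On the event that there are only finitely many bad times, the number of trials started by time $n$ is at least of order $n/\log n$. The conditional probabilities of success then have infinite sum. By the conditional Borel–Cantelli lemma, infinitely many trials succeed, and each success produces a bad time. So this event is null.

*Step 5: the step sizes.*

Put $N_0=0$, and set $\gamma_n=12\varepsilon_j/\log(n+1)$ for $N_{j-1}<n\le N_j$. By Step 4, we can choose $N_j$ inductively so large that:

- the interval $(N_{j-1},N_j]$ contains a bad time with probability at least $1-2^{-j}$;
- the steps in this interval sum to at least $1$.

Neither property depends on the later steps. The resulting sequence satisfies (S). By the Borel–Cantelli lemma, there are almost surely infinitely many bad times. ∎

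## 6. Proof of Theorem 4

Let $\mathsf X=\{k_0,k_0+1,\dots\}$ with $k_0$ large. The strata are the residue classes modulo $d$. Put
$$
\ell_k=e^{k^2},\qquad f_k=\ell_{k+1-d}/\ell_k^2,\qquad b_k=k^{-12}/\ell_k.
$$
Define $\pi$ by
$$
\pi(k+1)/\pi(k)=f_k/b_{k+1}=e^{-2(d-2)k+O(\log k)}.
$$
It can be normalized because $d\ge3$.

Let $Q(k,k+1)=\frac12$, let $Q(k,k-1)=b_k$ for $k>k_0$, and put the remaining mass at $k$. Then $r(k,k+1)=2f_k<1$, so $P(k,k+1)=f_k$ and $P(k,k-1)=b_k$. For the biased kernels,
$$
P_\theta(k,k+1)=\min\Big\{\frac12,\ f_k\frac{\tilde\theta(I(k))}{\tilde\theta(I(k+1))}\Big\},\qquad P_\theta(k,k-1)\le b_k. \tag{13}
$$

**Polynomial ergodicity.** Let $V(k)=\ell_k^s$ with $1<s<d-1$. Then
$$
\frac{f_kV(k+1)}{b_kV(k)}=k^{12}e^{-2(d-1-s)k+O(1)}\to0.
$$
Hence, for each $\alpha\in(0,1-1/s)$,
$$
PV(k)-V(k)\le-\tfrac12b_kV(k)\le-V(k)^\alpha
$$
outside a finite set. For an irreducible aperiodic chain, this drift condition implies $\|P^n(x,\cdot)-\pi\|_{\rm TV}=o(n^{-\alpha/(1-\alpha)})$ for every $x$ [13, Theorem 3.6]. The exponent can be taken arbitrarily close to $d-2$.

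**Divergence of SHUS.** Start at $X_0=k_0$, with $\tilde\theta_0(I(j))=y_j:=\ell_j$ for $k_0-d\le j<k_0$. For $k\ge k_0$, let $y_k$ be the unnormalized weight of stratum $I(k)$ when the process first leaves $k$. Call this departure *typical* if it goes to $k+1$ and
$$
k^{-10}\ell_k\le y_k\le k^{10}\ell_k.
$$

Suppose that the process has just reached $k$ and that all earlier departures were typical. During the stay at $k$, the other strata have the fixed weights $y_{k-1},\dots,y_{k+1-d}$. Their sum $R$ is at most $dk^{10}\ell_{k-1}$. The weight of stratum $I(k+1)$ is $y_{k+1-d}$, which lies between $k^{-10}\ell_{k+1-d}$ and $k^{10}\ell_{k+1-d}$.

The weight $y$ of stratum $I(k)$ starts in $[1,k^{-10}\ell_k)$ and evolves by
$$
y\mapsto y+\frac{y}{y+R}.
$$
While $y\le R$, each step multiplies $y$ by at least $1+1/(2R)$. Afterwards each step adds between $\frac12$ and $1$. So for any $Y\ge k^{-10}\ell_k$, the number of steps with $y\le Y$ is at most $4R\log R+2Y+2\le3Y$, provided $k_0$ is large.

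Using (13), we bound the conditional probabilities of the three ways in which the departure can fail to be typical.

1. *An upward move while $y<Y=k^{-10}\ell_k$.* This has probability at most
$$3Y\cdot \frac{f_kY}{k^{-10}\ell_{k+1-d}}=3k^{-10}.$$

2. *A downward move while $y\le k^{10}\ell_k$.* This has probability at most $3k^{10}\ell_kb_k=3k^{-2}$.

3. *No move while $y\le Y=k^{10}\ell_k$.* This requires staying for at least $Y/3$ steps with $y\in[Y/2,Y]$. At each such step the upward probability is at least $1/(2\ell_k)$. So this has probability at most $e^{-k^{10}/6}$.

For large $k_0$, these bounds sum over $k\ge k_0$ to at most $\frac12$. Thus, with probability at least $\frac12$, every departure is typical.

On this event, at the departure from $k$, the normalized weight of stratum $I(k)$ is
$$
\frac{y_k}{y_k+R}\ge\frac1{1+dk^{20}e^{-2k+1}}\xrightarrow[k\to\infty]{}1.
$$
Since $I(k)$ cycles through all the strata, every vertex of the simplex is an accumulation point of $(\theta_n)$. ∎
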